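\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pres}[2]{\left\langle #1\ \middle|\ #2\right\rangle}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ab}{\mathrm{ab}}

\title{\textbf{Four Results on Chains of Two-Complexes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For each \(n\) we characterize, in terms of relation modules, the
two-complexes that begin a chain of \(n\) inclusions inducing zero on
\(\pi_2\).  Every \(n\) is the maximal length for some finite complex.
This refines the theorem of Bartholdi and Mikhailov, which treats all
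\(n\) at once.  The main step is that any finite sequence of maps
inducing zero on \(\pi_2\) can be replaced by a chain of inclusions.
We also extend Mikhailov's two-step chain with the identity property to
any number of steps, each adding one relator, and we construct infinite
descending chains over every complex with an acyclic regular cover.
\end{abstract}

\section*{Introduction}

Whitehead asked whether the vanishing of \(\pi_2\) passes from a
two-complex to its connected subcomplexes.  The answer is not known;
\cite{Ivanov} contains a recent account.  Call
\[
 K_0\subset K_1\subset\cdots\subset K_n,\qquad
 \bigl(\pi_2(K_i)\longrightarrow\pi_2(K_{i+1})\bigr)=0
 \quad(0\le i<n),
 \tag{0.1}
\]
a \emph{zero chain} of length \(n\).  Here and below, complexes are
connected and may be infinite, and the \(K_i\) have dimension at most
two.  An infinite ascending zero chain has an aspherical union, so one
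with \(\pi_2(K_0)\ne0\) would answer the question in the negative.  Let
\(\ell(K)\) be the supremum of the lengths of the zero chains with
\(K_0=K\).

It is classical that \(\ell(K)\ge1\) exactly when \(K\) is Cockcroft
\cite{Cockcroft}, that is, when the Hurewicz map
\(\pi_2(K)\to H_2(K)\) vanishes; see \cite[Lemma~2.1]{BM}.  Mikhailov
\cite[Theorem~1.1]{Mikhailov} constructed a zero chain of length two
with a non-aspherical first term, and asked how long such a chain can
be.  Bartholdi and Mikhailov \cite[Theorem~A]{BM} then proved
\[
 \ell(K)=\infty
 \quad\Longleftrightarrow\quad
 K\text{ has an acyclic regular cover}.
 \tag{0.2}
\]
Their chains consist of finite complexes when \(K\) is finite and
acyclic.  For a fixed length they give a necessary condition
\cite[Lemma~3.3]{BM}.  We know of no earlier criterion for
\(\ell(K)\ge n\) with \(1<n<\infty\).

Our main result, Theorem~\ref{thm:criterion}, is such a criterion for
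every \(n\).  Let \(K\) be the complex of a presentation of \(F/R_0\),
with \(F\) free.  Then \(\ell(K)\ge n\) if and only if there are normal
subgroups \(R_0\subset R_1\subset\cdots\subset R_n\) of \(F\) for which
the natural maps of relation modules factor as
\[
 R_i^{\ab}\longrightarrow E_i\longrightarrow R_{i+1}^{\ab},
 \tag{0.3}
\]
where \(E_i\) is a free \(\Z[F/R_{i+1}]\)-module and the relators of
\(K\) go to distinct elements of a basis.  The existence half of (0.2)
is the special case \(R_1=\cdots=R_n\), \(E_i=R_1^{\ab}\).  In that
case we obtain finite complexes whenever \(K\) is finite and the deck
group is finitely presented.  The conditions for different \(n\) are
all different: by Theorem~\ref{thm:values}, every \(n\) equals
\(\ell(K)\) for some finite \(K\).

The criterion rests on Theorem~\ref{thm:maps}, which says that at
finite length it makes no difference whether the arrows in (0.1) are
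inclusions or arbitrary maps fixing \(K_0\).  That theorem has two
further applications.

The first concerns the identity property, which comes from Dyer's
approach to Whitehead's question.  Let \(Y\) be obtained from a
presentation complex \(X\) by adding relators.  By
\cite[Proposition~3.3]{Hitchman}, the pair \((Y,X)\) has the identity
property if and only if
\[
 \text{every element of }\pi_2(Y)\subset C_2(\widetilde Y)
 \text{ has coefficient zero on the added cells}.
 \tag{0.4}
\]
The first pair in Mikhailov's chain has this property, which answered a
question of Hitchman.  It is not among the conclusions of
\cite[Theorem~A]{BM}.  Theorem~\ref{thm:identity} gives zero chains of
finite non-aspherical Cockcroft complexes, of any length, in which
every pair has the identity property and each step kills a single
generator.

The second application replaces the separate finite chains in (0.2) by
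one infinite chain.  By Theorem~\ref{thm:descending}, a complex \(K\)
with an acyclic regular cover lies at the bottom of a chain
\[
 K\subset\cdots\subsetneq K_{-2}\subsetneq K_{-1}\subsetneq K_0
 \tag{0.5}
\]
in which all inclusions are zero on \(\pi_2\).  For the balanced
presentation of \(SL(2,5)\), no other infinite order type is possible.
We do not construct an infinite ascending chain, and we do not decide
Whitehead's question.

Several ideas are borrowed.  Replacing a two-cell by a truncated Davis
complex glued along a surface, and lengthening a chain by modifying all
its terms at once, are due to Bartholdi and Mikhailov
\cite[Sections~5 and~6]{BM}, who build on \cite{Davis} and \cite{DJW}.
What is new here is that the surfaces are chosen in the universal cover
of an arbitrary target, so that the new inclusion imitates a prescribed
map.  The Fox derivative argument for the identity property follows
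Step~5 of the proof of \cite[Theorem~1.1]{Mikhailov}.

\paragraph{AI use statement.}
This paper was written by an AI system.  Its proofs have not been
refereed or formally verified.

\section{A chain built from a sequence of maps}

We identify \(\pi_2(Y)\) with \(H_2(\widetilde Y)\) and write
\([a,b]=aba^{-1}b^{-1}\).  Call a map \(Y\to Y'\) of CW-complexes
\emph{mild} if it is injective on \(\pi_1\) and on \(\pi_2\), and the
image of \(\pi_2(Y)\) generates the \(\Z[\pi_1Y']\)-module
\(\pi_2(Y')\).  Composites of mild maps are mild.  By compactness, so is
the result of a well-ordered succession of mild inclusions.  In a
commutative square
\[
 \begin{array}{ccc}
  Y&\longrightarrow&Z\\
  \downarrow&&\downarrow\\
  Y'&\longrightarrow&Z'
 \end{array}
 \tag{1.1}
\]
whose left arrow is mild, the bottom arrow is zero on \(\pi_2\) as soon
as the top arrow is.

Two elementary operations give mild inclusions.  One enlarges the
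\(1\)-skeleton, which up to homotopy is a wedge with circles.  The other
adds a loop \(t\) and a two-cell along \(tat^{-1}b^{-1}\), where \(a\)
and \(b\) have infinite order in \(\pi_1Y\).  In both cases \(\pi_1Y\)
embeds in the new group, by Britton's lemma in the second case.  The new
universal cover is a tree of copies of \(\widetilde Y\), joined by edges
or by strips \(\mathbb R\times[0,1]\), so its \(H_2\) is the direct sum
of the groups \(H_2\) of these copies.  In particular, for any loop
\(s\) in \(Y\), it is mild to add two loops \(u,v\) and a two-cell along
\[
 s\,[u,v]^{-1}.
 \tag{1.2}
\]
Indeed, this relation reads \(uvu^{-1}=sv\), and both \(v\) and \(sv\)
have infinite order in \(\pi_1Y*\langle v\rangle\).

A third operation uses the reflection group construction of
\cite{Davis}.  Let \(\Sigma\) be a closed connected oriented surface
with a flag triangulation, vertex set \(V\) and barycentric subdivision
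\(\Sigma'\).  Let \(W\) be the group generated by involutions
\(v\in V\), two of which commute when they are adjacent.  Form the
chamber
\[
 \Omega=\bigl(\Sigma\times[0,1]\bigr)\cup
        \operatorname{Cone}(\Sigma\times1),
\]
triangulated so that \(\Sigma\times0=\Sigma'\) and
\(\Sigma\times1=\Sigma\).  The mirror \(\Omega_v\) is the closed star of
\(v\) in \(\Sigma'\).  For \(y\in\Omega\) put
\(S(y)=\{v:y\in\Omega_v\}\); this set is empty or spans a simplex of
\(\Sigma\).  For \(H=W\) or \(H=W^{\ab}=(\Z/2)^V\), put
\[
 U(H)=(H\times\Omega)/\!\sim,\qquad
 (h,y)\sim(h',y)\iff h^{-1}h'\in\langle S(y)\rangle .
 \tag{1.3}
\]
The \emph{block} \(B\) of \(\Sigma\) is the finite three-complex
obtained from \(U(W^{\ab})\) by deleting the open cone from the chamber
\(1\times\Omega\).  It contains \(\Sigma\) as the copy of
\(\Sigma\times1\) in that chamber.

Fix a two-complex \(K\).  A \emph{\(K\)-complex} is a two-complex
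containing \(K\) as a subcomplex, and a \emph{\(K\)-map} is a map that
is the identity on \(K\).  We take every two-cell outside \(K\) to be
attached by a cellular map from the boundary of a triangle.  A homotopy
of the attaching maps arranges this without changing the homotopy type
relative to \(K\).

\begin{theorem}\label{thm:maps}
Let
\[
 L_0\xrightarrow{\ f_0\ }L_1\xrightarrow{\ f_1\ }\cdots
 \xrightarrow{\ f_{n-1}\ }L_n
\]
be \(K\)-complexes and \(K\)-maps, each \(f_i\) being zero on \(\pi_2\).
Then there are a zero chain of \(K\)-complexes
\(P_0\subset P_1\subset\cdots\subset P_n\) and \(K\)-maps
\(L_i\to P_i\) that are injective on \(\pi_1\) and on \(\pi_2\).  If all
\(L_i\) are finite, all \(P_i\) can be chosen finite.
\end{theorem}

\begin{proof}
The first two steps establish the properties of blocks; compare
\cite[Theorem~5.3]{BM}.  The other five form an induction on the length.

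\smallskip
\noindent\textit{1.  The surface bounds in the block, and the block
collapses.}
A triangle of \(\Sigma'\) lies in exactly one mirror.  Hence each
triangle of \(\Sigma\subset B\) is a face of one tetrahedron, and every
other triangle of \(B\) is a face of two.  Orient the chamber
\(h\times\Omega\) by the sign of \(h\), where every \(v\in V\) has sign
\(-1\).  The sum of the tetrahedra of \(B\) then has boundary
\(\pm\Sigma\), so
\[
 [\Sigma]=0\quad\text{in }H_2(B).
 \tag{1.4}
\]
The dual graph of the tetrahedra is connected, because \(\Sigma\) is
connected and \(V\) generates \(W^{\ab}\).  Fix an open triangle
\(\delta\subset\Sigma\).  Collapse the tetrahedron adjacent to
\(\delta\) through \(\delta\), and then collapse the others in turn
along a spanning tree of the dual graph.  This is a strong deformation
retraction of \(B\) onto a two-complex \(B^\circ\), which contains
\(\Sigma\setminus\delta\) and the \(1\)-skeleton of \(B\).

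\smallskip
\noindent\textit{2.  Attaching a block is mild.}
Let \(\alpha:\Sigma\to Y\) be any cellular map to a CW-complex.  We show
that \(Y\subset Y\cup_\alpha B\) is mild.  The larger space is
\(U(W^{\ab})\) with the chamber \(1\times\Omega\) replaced by the
mapping cylinder of \(\alpha\).  Make the same replacement in \(U(W)\)
for all chambers indexed by \([W,W]\), and call the result
\(\widehat Y\).  Each group \(\langle S(y)\rangle\) embeds in
\(W^{\ab}\).  So \([W,W]\) acts freely on \(\widehat Y\), and
\(\widehat Y\) is a cover of \(Y\cup_\alpha B\).

List the elements of \(W\) in order of nondecreasing word length, and
put \(T(w)=\{v\in V:|wv|<|w|\}\).  We use two standard facts
\cite[Sections~4.3, 4.7 and~8.1]{Davis}.  The group
\(\langle T(w)\rangle\) is finite.  For \(S\subset V\), the element
\(w\) is the unique shortest element of \(w\langle S\rangle\) if and
only if \(T(w)\cap S=\varnothing\).  By the second fact, the chamber
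indexed by \(w\ne1\) meets the union of the earlier chambers exactly in
its subcomplex \(\bigcup_{v\in T(w)}\Omega_v\).  By the first fact and
the flag condition, \(T(w)\) spans a simplex.  The intersection is a
regular neighbourhood of that simplex, so it is contractible.

Thus each initial union of chambers is homotopy equivalent to the wedge
of these chambers, and each chamber is contractible or deformation
retracts to a copy of \(Y\).  The summands of a wedge are retracts of
it, and their groups \(\pi_2\) generate its \(\pi_2\) as a module.  By
compactness, each copy of \(Y\) is injective on \(\pi_1\) and \(\pi_2\)
in \(\widehat Y\), and together they generate \(\pi_2(\widehat Y)\).
They all project identically onto \(Y\), which proves the claim.

\smallskip
\noindent\textit{3.  The inductive hypothesis and the target.}
Suppose that a chain \(P_0\subset\cdots\subset P_m\) and maps
\(L_i\to P_i\) have been found as in the theorem, together with a
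\(K\)-map \(p:P_m\to L_m\).  For \(m=0\), take \(P_0=L_0\).  Put
\[
 L=L_{m+1},\qquad f=f_m\circ p:P_m\longrightarrow L .
\]
The map \(f\) is zero on \(\pi_2\), and we may take it to be cellular.

Let \(\Gamma\) be the \(1\)-skeleton of \(P_m\).  Attach
\(\Gamma\times[0,1]\) to \(L\) by \(f\) on \(\Gamma\times1\), and
collapse the segment \(y\times[0,1]\) for each \(y\in\Gamma\cap K\).
The resulting two-complex \(L^\sharp\) deformation retracts to \(L\).
It contains \(K\cup\Gamma\), where \(\Gamma=\Gamma\times0\).  By
homotopy extension, \(f\) is homotopic in \(L^\sharp\), relative to
\(K\), to a map that is the identity on \(K\cup\Gamma\).

Replace every two-cell of \(L^\sharp\setminus K\), with boundary \(s\),
by two new loops \(u_s,v_s\) and a two-cell along
\(s[u_s,v_s]^{-1}\).  Call the result \(D\).  Let \(D^+\) be obtained
from \(D\) by attaching a disc, called a \emph{cap}, along each \(u_s\)
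and each \(v_s\).  Collapsing the caps shows that
\(D^+\simeq L^\sharp\) relative to \(K\) and the \(1\)-skeleton of
\(L^\sharp\), by maps defined separately for each \(s\).  From now on we
regard \(f\) as a map
\[
 f:P_m\longrightarrow D^+,\qquad f|_{K\cup\Gamma}=\mathrm{id}.
 \tag{1.5}
\]

\smallskip
\noindent\textit{4.  A surface for each cell.}
Let \(e\) be a two-cell of \(P_m\setminus K\).  Lift the disc \(f(e)\)
to the universal cover of \(D^+\).  Let \(\gamma\) be the boundary loop
of the lift and \(c_e\) its cellular chain, so that
\(\partial c_e=\gamma\).

The chain \(c_e\) involves no cap.  Indeed, a lift of \(u_s\) or \(v_s\)
is a closed edge and bounds one lifted cap.  It has coefficient zero in
the boundary of every other two-cell, and it does not occur in
\(\gamma\).  Hence \(c_e\) lies in the preimage \(\widehat D\) of \(D\),
which is connected.

In the fundamental group of the \(1\)-skeleton of \(\widehat D\), form a
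product of conjugates of the boundaries of the cells of \(c_e\), with
their signs and multiplicities.  It is homologous to \(\gamma\) in this
graph, so it differs from \(\gamma\) by a product of commutators.  This
identity describes a map into \(\widehat D\) of a compact connected
oriented surface, with one boundary circle \(\gamma\) and with chain
\(c_e\).  Write this surface as \(\Sigma_e\setminus\delta_e\), where
\(\Sigma_e\) is closed and flag triangulated and \(\delta_e\) is an open
triangle.  Make the map cellular relative to the boundary, project it to
\(D\), and extend it over \(\delta_e\) by the characteristic map of
\(e\).  We obtain a cellular map
\[
 \alpha_e:\Sigma_e\longrightarrow D\cup e .
\]
It lifts to the universal cover of \(D^+\cup e\).  If \(\widetilde e\)
is the lift of \(e\) with boundary \(\gamma\), the corresponding lift of
\(\alpha_e\) carries the fundamental cycle of \(\Sigma_e\) to
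\[
 \pm(\widetilde e-c_e).
 \tag{1.6}
\]

\smallskip
\noindent\textit{5.  The old terms.}
Let \(B_e\) be the block of \(\Sigma_e\), and let \(B_e^\circ\) be its
collapse through \(\delta_e\).  For \(i\le m\), put
\[
 Z_i=(D\cup P_i)\cup\bigcup_eB_e,\qquad
 P_i'=D\cup\bigcup_eB_e^\circ ,
 \tag{1.7}
\]
where \(e\) runs over the two-cells of \(P_i\setminus K\) and the gluing
is by \(\alpha_e\).  The inclusion \(P_i\subset D\cup P_i\) enlarges the
\(1\)-skeleton and adds cells of type (1.2), so it is mild.  By Step~2,
\(P_i\subset Z_i\) is mild.  By (1.1), each inclusion
\(Z_i\subset Z_{i+1}\) with \(i<m\) is zero on \(\pi_2\).

Since \(\alpha_e\) identifies \(\delta_e\) with \(e\), the space \(Z_i\)
is also \(D\) with the blocks attached along the subcomplexes
\(\Sigma_e\setminus\delta_e\).  By Step~1, it deformation retracts to
the two-complex \(P_i'\).  So \(P_0'\subset\cdots\subset P_m'\) is a
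zero chain of \(K\)-complexes.  The composites
\(L_i\to P_i\subset Z_i\to P_i'\) are \(K\)-maps that are injective on
\(\pi_1\) and \(\pi_2\).

\smallskip
\noindent\textit{6.  The new term.}
Attach finitely many discs to \(B_e\) along edge loops to obtain a
simply connected complex \(B_e^+\).  Put
\[
 Z_{m+1}=(D^+\cup P_m)\cup\bigcup_eB_e^+ .
\]
Let \(P_{m+1}'\) consist of \(P_m'\), the caps and these discs.  It is a
two-complex and a deformation retract of \(Z_{m+1}\).

By (1.5), \(f\) defines a retraction \(\rho:D^+\cup P_m\to D^+\).  The
map \(\rho\alpha_e\) lifts to the universal cover of \(D^+\), where its
fundamental cycle is \(\pm(c_e-c_e)=0\).  A map from a closed oriented
surface to a simply connected complex factors up to homotopy through a
degree one map to \(S^2\).  By the Hurewicz theorem, \(\rho\alpha_e\) is
therefore null-homotopic, and so it extends over \(B_e^+\).  Hence
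\(D^+\) is a retract of \(Z_{m+1}\).  Since \(D^+\simeq L\) relative to
\(K\), we obtain a \(K\)-map \(L\to P_{m+1}'\) that is injective on
\(\pi_1\) and \(\pi_2\), and a \(K\)-map \(p':P_{m+1}'\to L\).

\smallskip
\noindent\textit{7.  The new inclusion is zero on \(\pi_2\).}
Compare the inclusion \(\iota:P_m\to Z_{m+1}\) with the map
\(f:P_m\to D^+\subset Z_{m+1}\).  Their based lifts to universal covers
agree over \(K\cup\Gamma\).  On a lift of a two-cell \(e\) outside
\(K\), they differ by a translate of the cycle (1.6).  This cycle is a
boundary by (1.4), because a lift of \(\alpha_e\) extends over the
simply connected complex \(B_e^+\).  Therefore \(\iota\) and \(f\) agree
on \(\pi_2\), and so \(\iota\) is zero on \(\pi_2\).

Since \(P_m\subset Z_m\) is mild, \(Z_m\subset Z_{m+1}\) is zero on
\(\pi_2\), and hence so is \(P_m'\subset P_{m+1}'\).  The chain
\(P_0'\subset\cdots\subset P_{m+1}'\) and the map \(p'\) satisfy the
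inductive hypothesis.  If \(P_m\) and \(L\) are finite, only finitely
many cells have been added.
\end{proof}

\section{A criterion for each length}

Collapsing a maximal tree of \(K\) does not change \(\ell(K)\), since
the cells of a chain over either complex can be attached to the other.
So let \(K\) be the complex of a presentation
\(\pres{\mathbf x}{\mathbf r}\), where \(\mathbf r\) is a family of
words indexed by the two-cells.  Let \(F=F(\mathbf x)\), and let \(R_0\)
be the normal closure of \(\mathbf r\).  For a normal subgroup \(R\) of
\(F\), we identify the \(\Z[F]\)-module \(R^{\ab}=R/[R,R]\) with the
module of \(1\)-cycles of the Cayley graph of \(F/R\).

\begin{theorem}\label{thm:criterion}
For every \(n\ge1\), the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(K\) is the first term of a zero chain of length \(n\).
\item There is a sequence \(K=L_0\to L_1\to\cdots\to L_n\) of
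\(K\)-complexes and \(K\)-maps that are zero on \(\pi_2\).
\item There are normal subgroups
\(R_0\subset R_1\subset\cdots\subset R_n\) of \(F\) such that, for
\(0\le i<n\), the natural map \(R_i^{\ab}\to R_{i+1}^{\ab}\) is a
composite of \(\Z[F]\)-homomorphisms
\[
 R_i^{\ab}\xrightarrow{\ \varphi_i\ }E_i
 \xrightarrow{\ \theta_i\ }R_{i+1}^{\ab},
 \tag{2.1}
\]
where \(E_i\) is a free \(\Z[F/R_{i+1}]\)-module and the
\(\varphi_i(r)\), \(r\in\mathbf r\), are distinct elements of a basis.
\end{enumerate}
The chain in \textup{(a)} can be chosen to consist of finite complexes
if and only if the sequence in \textup{(b)} can.  This is so when \(K\)
is finite and the groups \(F/R_i\) in \textup{(c)} are finitely
presented.
\end{theorem}

\begin{proof}
We prove that each of (a) and (c) is equivalent to (b).

\smallskip
\noindent\textit{1.  Chains and sequences.}
A chain as in (a) is a sequence as in (b).  Conversely,
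Theorem~\ref{thm:maps} turns a sequence into a zero chain
\(P_0\subset\cdots\subset P_n\) with \(K\subset P_0\).  Then
\(K\subset P_1\subset\cdots\subset P_n\) is also a zero chain.  Both
passages preserve finiteness.

\smallskip
\noindent\textit{2.  From a sequence to modules.}
Assume (b), with cellular maps, and put \(R_i=\ker(F\to\pi_1L_i)\).  The
Cayley graph \(\Lambda_i\) of \(F/R_i\) is the base component of the
preimage of \(K^{(1)}\) in \(\widetilde L_i\).  The chain map
\(C_2(\widetilde L_i)\to C_2(\widetilde L_{i+1})\) annihilates the
two-cycles, since it is zero on \(H_2\) and there are no three-cells.
Also \(\partial\) maps \(C_2(\widetilde L_i)\) onto the module
\(Z_1(\widetilde L_i)\) of \(1\)-cycles.  So the chain map factors
through an equivariant map
\[
 \psi:Z_1(\widetilde L_i)\longrightarrow
 E_i:=C_2(\widetilde L_{i+1}),
\]
and \(\partial\psi\) is the induced map on \(1\)-cycles.  Let
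\(\varphi_i\) be the restriction of \(\psi\) to
\(Z_1(\Lambda_i)=R_i^{\ab}\).

The group \(F/R_{i+1}\) acts freely on the cells of
\(\widetilde L_{i+1}\), so \(E_i\) is a free \(\Z[F/R_{i+1}]\)-module.
The element \(\varphi_i(r)\) is a lift of the cell \(r\) of \(K\).
These lifts lie in different orbits, so they belong to a basis.

Since the action is free and \(\Lambda_{i+1}\) is connected, there is an
\(F/R_{i+1}\)-equivariant retraction of the \(1\)-skeleton of
\(\widetilde L_{i+1}\) onto \(\Lambda_{i+1}\).  To define it, treat
first one vertex and then one edge from each orbit outside
\(\Lambda_{i+1}\).  Let \(\theta_i\) be \(\partial\) followed by this
retraction.  As \(\Lambda_i\) maps into \(\Lambda_{i+1}\), the composite
\(\theta_i\varphi_i\) is the natural map.

\smallskip
\noindent\textit{3.  From modules to a sequence.}
Assume (c).  For \(i\ge1\), attach discs to \(K\) along normal
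generators of \(R_i\) to obtain \(L_i\).  This complex can be chosen
finite if \(K\) is finite and \(F/R_i\) is finitely presented.  The map
\(\partial:C_2(\widetilde L_i)\to R_i^{\ab}\) is onto, and it sends the
based lift \(e_r\) of a cell of \(K\) to the class of \(r\).  By the
condition on the basis, \(\theta_i\) lifts to a homomorphism
\(\widetilde\theta_i:E_i\to C_2(\widetilde L_{i+1})\) with
\(\widetilde\theta_i\varphi_i(r)=e_r\).  The map
\[
 \chi=\widetilde\theta_i\varphi_i\partial:
 C_2(\widetilde L_i)\longrightarrow C_2(\widetilde L_{i+1})
\]
is compatible with the boundary maps, sends \(e_r\) to \(e_r\), and
annihilates all two-cycles.

It remains to realize \(\chi\) by a \(K\)-map.  Let \(e\) be a two-cell
of \(L_i\setminus K\), and choose a null-homotopy of its boundary in
\(L_{i+1}\).  The lifted chain of this null-homotopy differs from
\(\chi(e)\) by a two-cycle.  That cycle is represented by a sphere, so
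we can correct the null-homotopy to have chain \(\chi(e)\).  These discs
define the required map \(L_i\to L_{i+1}\).
\end{proof}

We record two special cases.  The second describes the finite complexes
that can begin a two-step chain of the kind studied in
\cite{Mikhailov}.  Write \(K_N\) for the cover of \(K\) with fundamental
group \(N\).

\begin{corollary}\label{cor:cases}
Let \(K\) be a finite presentation complex and \(G=\pi_1K\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \(K\) has an acyclic regular cover with finitely presented deck
group, then \(K\) begins zero chains of finite complexes of every
length.
\item \(\ell(K)\ge2\) if and only if \(G\) has a normal subgroup \(N\)
such that \(\pi_2(K)\to H_2(K_N)\) is zero and
\(H^2(G/N;\Z)\to H^2(K;\Z)\) is onto.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Let \(F/R\) be the deck group.  Acyclicity says that \(R^{\ab}\) is
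a free \(\Z[F/R]\)-module with the relators as a basis.  In (c), take
\(R_1=\cdots=R_n=R\) and \(E_i=R^{\ab}\).

(ii) We may take \(R_2=F\) in (c), because \(L_2\) in (b) can be made
simply connected.  Put \(N=R_1/R_0\).  Since
\(R_0^{\ab}=C_2(\widetilde K)/\pi_2(K)\), a factorization (2.1) for
\(i=0\) exists exactly when \(\pi_2(K)\) maps to zero in \(C_2(K_N)\).

For \(i=1\), let \(j:\Z^{\mathbf r}\to R_1/[F,R_1]\) be given by the
relators, and let \(\nu:R_1/[F,R_1]\to F^{\ab}\) be the natural map.  A
factorization (2.1) gives a left inverse of \(j\).  Conversely, a left
inverse \(\pi\) gives the factorization
\[
 E_1=\Z^{\mathbf r}\oplus F^{\ab},\qquad
 \varphi_1=(\pi,\ \nu-\nu j\pi),\qquad
 \theta_1(a,b)=\nu j(a)+b .
\]
As \(\mathbf r\) is finite, \(j\) has a left inverse if and only if
\(\operatorname{Hom}(j,\Z)\) is onto.  Dividing the source and the
target of this map by the images of \(\operatorname{Hom}(F,\Z)\) does
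not affect surjectivity, and gives \(H^2(G/N;\Z)\to H^2(K;\Z)\).
\end{proof}

\begin{remark}
Consider the chain
\(K(\mathcal X)\subset K(\mathcal Y)\subset K(\mathcal Z)\) of
\cite{Mikhailov}.  Collapsing the acyclic icosahedral subcomplex of
\(K(\mathcal X)\) leaves a finite aspherical complex, that of an HNN
extension of \(F_2\times F_2\) along infinite cyclic subgroups.  Its
universal cover pulls back to an acyclic cover of \(K(\mathcal X)\).  By
(i), \(K(\mathcal X)\) begins zero chains of finite complexes of every
length.  In contrast, \(\ell(K(\mathcal Y))=1\).  This complex has group
\(\Z^4\) and \(H^2\cong\Z^6\), so the second condition in (ii) forces
\(N=0\), and then the first condition fails.
\end{remark}

\begin{theorem}\label{thm:values}
For every \(n\ge0\) there is a finite two-complex \(P\) with
\(\ell(P)=n\).
\end{theorem}

\begin{proof}
For \(n=0\), take \(S^2\).  Let \(n\ge1\).

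\smallskip
\noindent\textit{1.  Orders drop along a zero chain.}
Let an inclusion \(Y\subset Y'\) of two-complexes be zero on \(\pi_2\).
Suppose that an edge loop \(x\) has finite order \(m\) in \(\pi_1Y\) and
order \(k\) in \(\pi_1Y'\).  We claim that
\[
 k^2\mid m .
 \tag{2.2}
\]
Write \(\widetilde x\) for the based lift of \(x\), and choose
\(c\in C_2(\widetilde Y)\) with
\(\partial c=(1+x+\cdots+x^{m-1})\widetilde x\).  Then \((x-1)c\) is a
cycle, so the image of \(c\) in \(C_2(\widetilde Y')\) is fixed by
\(x\).  The chain modules of \(\widetilde Y'\) are free over
\(\Z[\langle x\rangle]\).  Hence this image equals \(\sigma d\) for some
chain \(d\), where \(\sigma=1+x+\cdots+x^{k-1}\).  It follows that
\(\sigma\) annihilates \(\partial d-(m/k)\widetilde x\), which therefore
lies in \((x-1)C_1(\widetilde Y')\).  So \((m/k)x\) vanishes in
\(H_1(\widetilde Y'/\langle x\rangle)\cong\Z/k\).  This group is
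generated by \(x\), which proves (2.2).

\smallskip
\noindent\textit{2.  The lower bound.}
Let \(K\) be the complex of \(\pres{x,u,t}{[t,[x,u]]}\).  Put
\[
 m_i=2^{\,2^{n-1-i}}\quad(0\le i<n),\qquad m_n=1,
\]
and obtain \(L_i\) from \(K\) by attaching a cell \(e_i\) along
\(x^{m_i}\).  For \(i<n\), the element \([x,u]\) has infinite order in
\(\Z/m_i*\Z\).  So the inclusion of the complex of
\(\pres{x}{x^{m_i}}\) in \(L_i\) is mild, and \((x-1)e_i\) generates
\(\pi_2(L_i)\).

Write \(x^{m_i}\) as a product of \(m_i/m_{i+1}\) conjugates of
\(x^{m_{i+1}}\), using each of the conjugators
\(1,x,\ldots,x^{m_{i+1}-1}\) equally often.  This defines a \(K\)-map
\(L_i\to L_{i+1}\) with
\[
 e_i\longmapsto
 \frac{m_i}{m_{i+1}^2}\,(1+x+\cdots+x^{m_{i+1}-1})\,e_{i+1},
\]
and this map kills \((x-1)e_i\).  Theorem~\ref{thm:maps} now gives a
finite \(K\)-complex \(P=P_0\) with \(\ell(P)\ge n\), in whose group
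\(x\) has order \(m_0\).

\smallskip
\noindent\textit{3.  The upper bound.}
Let \(P=K_0\subset\cdots\subset K_n\) be any zero chain.  By (2.2), the
order of \(x\) in \(\pi_1K_i\) divides \(m_i\).  Thus \(x\) is trivial
in \(\pi_1K_n\), and the inclusion \(K\subset K_n\) extends over
\(L_n\simeq S^1\vee S^1\vee S^2\).  The two-cell of \(K\) is a cycle
whose class is spherical in \(L_n\), hence in \(K_n\).  This class is
nonzero in \(H_2(K_n)\), since there are no three-cells.  So \(K_n\) is
not Cockcroft, and the chain cannot be extended.
\end{proof}

\section{A long chain with the identity property}

Let \(H_0,\ldots,H_n\) be finitely presented groups.  Let \(L_i\) be the
wedge of \(S^2\) with a finite presentation complex of \(H_i\), and let
\(L_{n+1}\) be a point.  Apply Theorem~\ref{thm:maps} to the constant
maps \(L_i\to L_{i+1}\), with \(K\) a point, and discard the last term.
This gives a zero chain \(P_0\subset\cdots\subset P_n\) of finite
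non-aspherical Cockcroft complexes with \(H_i\le\pi_1P_i\).

After collapsing nested maximal trees, we may assume that \(P_i\) is the
complex of a subpresentation \(\pres{\mathbf x_i}{\mathbf r_i}\) of
\(\pres{\mathbf x_n}{\mathbf r_n}\).  For
\(s\in\mathbf r_n\setminus\mathbf r_0\), let \(d(s)\) be the least \(i\)
with \(s\in\mathbf r_i\).  Take new generators \(w_1,\ldots,w_n\), and
one more generator \(z_s\) for each such \(s\).  Put
\[
\begin{aligned}
 \widehat s&=\bigl[z_sw_{d(s)}z_s^{-1},\,w_{d(s)}\bigr]\,s^{-1},\\
 \mathcal X_0&=\pres{\mathbf x_n,\ w_1,\ldots,w_n,\ (z_s)}
                    {\mathbf r_0,\ (\widehat s\,)},\\
 \mathcal X_i&=\pres{\mathcal X_{i-1}}{w_i}\qquad(1\le i\le n).
\end{aligned}
\tag{3.1}
\]
These finite presentations have the same generators, and each has one
relator more than the one before.

\begin{theorem}\label{thm:identity}
The complexes
\[
 K(\mathcal X_0)\subset K(\mathcal X_1)\subset\cdots
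 \subset K(\mathcal X_n)
\]
form a zero chain.  Each \(K(\mathcal X_i)\) is non-aspherical and
Cockcroft, and its fundamental group contains \(H_i\).  For all \(i<j\),
the pair \((K(\mathcal X_j),K(\mathcal X_i))\) has the identity
property.
\end{theorem}

\begin{proof}
Let \(Y_i\subset K(\mathcal X_i)\) be the subcomplex formed by
\(\mathbf x_i\) and \(\mathbf r_0\), the generators and relators
\(w_1,\ldots,w_i\), and the \(z_s\) and \(\widehat s\) with
\(d(s)\le i\).

\smallskip
\noindent\textit{1.  The complexes \(Y_i\) form a zero chain.}
Collapse the discs \(w_1,\ldots,w_i\) in \(Y_i\).  Each relator
\(\widehat s\) of \(Y_i\) becomes freely equal to \(s^{-1}\).  This
gives homotopy equivalences
\[
 Y_i\longrightarrow P_i\vee\bigvee_{d(s)\le i}S^1
 \tag{3.2}
\]
that commute with the inclusions.  The complexes on the right form a
zero chain by (1.1), and hence so do the \(Y_i\).

\smallskip
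\noindent\textit{2.  The inclusion \(Y_i\subset K(\mathcal X_i)\) is
mild.}
First add the missing generators from \(\mathbf x_n\) and the \(w_k\)
with \(k>i\).  Then add the pairs \(z_s,\widehat s\) with \(d(s)>i\),
one at a time.  Write \(w=w_{d(s)}\).  Up to homotopy, adding such a
pair amounts to two HNN extensions, with stable letters \(t\) and
\(z_s\):
\[
 twt^{-1}=sw,\qquad z_swz_s^{-1}=t .
\]
The exponent sum in \(w\) vanishes on all relators added so far, so
\(w\) and \(sw\) have infinite order.  So does the stable letter \(t\).
Both extensions are therefore mild.

By (1.1), the \(K(\mathcal X_i)\) form a zero chain.  Together with
(3.2), we also obtain mild maps \(P_i\to K(\mathcal X_i)\).  Hence
\(K(\mathcal X_i)\) is non-aspherical and its group contains \(H_i\).
It is Cockcroft because \(P_i\) is, the Hurewicz map being invariant
under the action of \(\pi_1\).

\smallskip
\noindent\textit{3.  Every pair has the identity property.}
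Let \(k\le j\), and consider the column of the generator \(w_k\) in the
Fox matrix of \(\mathcal X_j\).  Apart from the relator \(w_k\), this
generator occurs only in the commutators \([z_sw_kz_s^{-1},w_k]\).  Both
entries of such a commutator are trivial in the group of
\(\mathcal X_j\).  The formula
\[
 \frac{\partial[a,b]}{\partial w_k}
 =(1-aba^{-1})\frac{\partial a}{\partial w_k}
  +(a-[a,b])\frac{\partial b}{\partial w_k}
\]
shows that its derivative vanishes in the group ring.  So the only
nonzero entry of the column is \(1\), in the row of the relator \(w_k\).
Every two-cycle of the universal cover thus has coefficient zero on the
cells \(w_1,\ldots,w_j\).  This is (0.4).
\end{proof}

\section{An infinite descending chain}

We use the theorem of Gerstenhaber and Rothaus \cite{GR} in its
topological form, for which see \cite{Howie} or
\cite[Section~2]{Ivanov}: for two-complexes \(X\subset Y\),
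\[
 \pi_1X\text{ finite and }H_2(Y,X)=0
 \quad\Longrightarrow\quad
 \pi_1X\to\pi_1Y\text{ is injective}.
 \tag{4.1}
\]
Let \(A\) be the complex of
\(\pres{x,y}{x^2yx^{-1}y,\ xy^4xy^{-1}}\).  It is acyclic and
non-aspherical, with fundamental group \(SL(2,5)\); see
\cite[Corollary~B]{BM}.

\begin{theorem}\label{thm:descending}
A two-complex \(K\) has an acyclic regular cover if and only if there is
a chain of two-complexes
\[
 K\subset\cdots\subsetneq K_{-2}\subsetneq K_{-1}\subsetneq K_0
 \tag{4.2}
\]
in which every inclusion is zero on \(\pi_2\).  Moreover, let an
infinite family of two-complexes be linearly ordered by inclusion, with
least element \(A\) and with all proper inclusions zero on \(\pi_2\).
Then it has the order type of \textup{(4.2)}.
\end{theorem}

\begin{proof}
A chain (4.2) gives \(\ell(K)=\infty\), and then (0.2) gives the cover.
Conversely, suppose that the cover exists.  As in Section~2, we may
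assume that \(K\) is a presentation complex.  Let \(F/R\) be the deck
group.  Step~3 of the proof of Theorem~\ref{thm:criterion}, applied to
the identity map of the free module \(R^{\ab}\), gives a \(K\)-complex
\(L\) and a cellular \(K\)-map \(h:L\to L\) that is zero on \(\pi_2\).

\smallskip
\noindent\textit{1.  The construction of Section~1 is monotone.}
Define a \emph{stage} to be a zero chain
\(P_a\subset\cdots\subset P_m\) of \(K\)-complexes together with a
cellular \(K\)-map \(p:P_m\to L\).  Steps~3--7 of the proof of
Theorem~\ref{thm:maps}, applied to \(f=hp\), produce a stage with last
index \(m+1\), which we call a \emph{successor}.  Say that
\((\overline P,\overline p)\) \emph{lies in} \((P,p)\) if the last
indices agree, each \(\overline P_i\) is a subcomplex of a term \(P_i\),
and \(\overline p\) is the restriction of \(p\).

In this situation, any successor of \((\overline P,\overline p)\) lies
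in some successor of \((P,p)\).  Indeed, the mapping cylinder in Step~3
for \(\overline P\) is a subcomplex of the one for \(P\).  So
\(\overline D\subset D\) and \(\overline D{}^+\subset D^+\), and the
homotopy leading to (1.5) extends from \(\overline P_m\) to \(P_m\).  A
surface \(\alpha_e\) chosen for a cell of \(\overline P_m\) still lifts,
and still satisfies (1.6), over \(D^+\).  We keep this surface, the
complexes \(B_e^\circ\) and \(B_e^+\), and the extension of the
retraction over \(B_e^+\).  New choices are made only for the remaining
cells of \(P_m\).  Finally, cellular approximation of \(p'\) can be
carried out relative to the smaller complex.

\smallskip
\noindent\textit{2.  Passage to the limit.}
For \(k\ge1\), start with the stage consisting of the single term \(K\),
with index \(-k\), and the inclusion \(K\subset L\).  Taking a successor
\(k\) times gives a zero chain
\[
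 P^k_{-k}\subset\cdots\subset P^k_{-1}\subset P^k_0 .
\]
The initial stage for \(k\) lies in the first successor of the initial
stage for \(k+1\).  By Step~1 and induction on \(k\), the choices can be
made so that \(P^k_i\subset P^{k+1}_i\) for \(-k\le i\le0\).  Put
\[
 K_i=\bigcup_{k>|i|}P^k_i\qquad(i\le0).
\]
For \(i<0\), a sphere in \(K_i\) lies in some \(P^k_i\), and it is
null-homotopic in \(P^k_{i+1}\subset K_{i+1}\).  To make the inclusions
strict, wedge \(K_i\) with circles indexed by the integers \(j\le i\).
By (1.1), they remain zero on \(\pi_2\).  The inclusion
\(K\subset K_i\) is zero on \(\pi_2\) because it factors through
\(K_{i-1}\).

\smallskip
\noindent\textit{3.  No other infinite order type occurs over \(A\).}
Suppose that a member \(Y\ne A\) of the family has infinitely many
members above it.  Then \(\ell(Y)=\infty\), and by (0.2) there is an
acyclic regular cover \(\widehat Y\to Y\).  Its deck group has
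cohomological dimension at most two, so it is torsion-free.  Hence \(A\)
lifts to a subcomplex of \(\widehat Y\), and \(H_2(\widehat Y,A)=0\).
By (4.1), \(\pi_1A\) embeds in \(\pi_1\widehat Y\).  Thus
\(\widetilde A\) is a subcomplex of \(\widetilde Y\), and the nonzero
group \(\pi_2(A)\) embeds in \(\pi_2(Y)\), a contradiction.

So every member other than \(A\) has only finitely many members above
it.  An infinite linear order with this property has the type of (4.2).
\end{proof}

\begin{remark}
For \(K=A\), the maps \(A\to L\xrightarrow{h}L\xrightarrow{h}\cdots\)
form an infinite ascending sequence of \(A\)-maps that are zero on
\(\pi_2\).  By Step~3, no infinite ascending zero chain begins at \(A\).
Theorem~\ref{thm:maps} is therefore false for infinite ascending
sequences.  Its proof breaks down there because each new term requires a
modification of all the earlier ones.
\end{remark}

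\end{document}
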